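\documentclass{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KO}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ff}{\mathfrak{f}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem*{theorem}{Theorem}

\begin{document}
\title{Splitting the Baum-Connes Assembly Map with Mapping Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rosenthal's theorem that a compactification of the
universal proper $\Gamma$-space, small at infinity and with contractible fixed
sets, splits the Baum-Connes map. A left inverse is written down using mapping
cones, and it is verified on a single projection. The proof allows arbitrary
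separable coefficients and does without one of the original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{rosenthal}, Rosenthal showed that the Baum-Connes map
\[ KK_i^{\Gamma}(C_0(\E),\C)\to K_i(C^*_r\Gamma) \]
has a left inverse when the universal proper $\Gamma$-space $\E$ can be
compactified in a suitable way. Hypotheses of this kind come from the work of
Carlsson and Pedersen on algebraic $K$- and $L$-theory~\cite{cp}, and Rosenthal
follows their method. He uses continuously controlled $C^*$-categories, their
$K$-theory spectra, homotopy fixed sets, Steenrod homology and the Conner
Conjecture. Our aim is to replace all of this by a direct argument that needs only
the formal properties of equivariant $K$- and $KK$-theory.

Write $\ff$ for the family of finite subgroups of $\Gamma$. We prove the following.

\begin{theorem}
Suppose that the universal proper space $\E$ of a discrete group $\Gamma$ is a
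finite $\Gamma$-CW complex, and that it is an open dense invariant subset of a
compact metrizable $\Gamma$-space $X$. Put $Y=X-\E$, and assume that
\begin{enumerate}
\item[(a)] the fixed set $X^G$ is contractible whenever $G\in\ff$;
\item[(b)] given a compact set $Z\subset\E$, a point $y\in Y$ and a neighborhood
$U$ of $y$ in $X$, there is a neighborhood $V$ of $y$ such that every translate
$gZ$ that meets $V$ lies in $U$.
\end{enumerate}
Then for every separable $\Gamma$-$C^*$-algebra $B$ and every $i$, the assembly map
\[ \mu_B:KK_i^{\Gamma}(C_0(\E),B)\to K_i(B\rtimes_r\Gamma) \]
is split injective.
\end{theorem}

The theorem of~\cite{rosenthal} is the case $B=\C$, under the further assumption
that each $\E^G$ is dense in $X^G$.

Here is the idea. By (b), functions on $X$ commute with $B\rtimes_r\Gamma$ modulo
compact operators on $\ell^2(\Gamma)\otimes B$. By (a), the space $X$ looks like a
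point to equivariant $K$-theory. Together these facts give a homomorphism
$\beta_B$ in the direction opposite to $\mu_B$, natural in $B$. Yoneda's lemma
reduces the equation $\beta_B\mu_B=\mathrm{id}$ to its value on the identity class
of $C_0(\E)$. That value is read off from a commutative diagram of
$*$-homomorphisms.

The closest analytic work is that of Higson~\cite{higson}, who proved the first
$C^*$-algebraic version of the Carlsson-Pedersen theorem. Emerson and
Meyer~\cite{em1,em2} credit him with split injectivity with coefficients, and they
go further by constructing a dual Dirac morphism from the stable Higson corona and
the localization theory of~\cite{mn}. In this line of work it is customary to
assume that $X$ is $G$-equivariantly contractible for all $G\in\ff$. This is
formally stronger than (a), since $X$ need not be a CW complex.

Most of our ingredients have been used before. Pairing with a boundary by means of
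operators that commute modulo compacts goes back to Roe~\cite{roe}; see
also~\cite{higson,emerson}. Wulff~\cite{wulff} combines the equivariant pairing
with mapping cones in $E$-theory, and obtains injectivity of assembly maps when
transgression maps are isomorphisms. Building a left inverse directly, and
computing with the cut-off projection, is the strategy of
Nishikawa~\cite{nishikawa}, whose input is a special Kasparov cycle. The
simplification offered here lies in how these ideas are combined. We construct no
Dirac or dual Dirac element, no asymptotic morphism and no coarse homology theory,
and we never have to follow a general $K$-homology cycle through the assembly map.

Section 2 collects the formal tools. Section 3 extracts one consequence from each
of the hypotheses (b) and (a). In Section 4 the left inverse is defined and checked.

\section{Preliminaries}

The hypotheses of the theorem are in force throughout. They imply that $\Gamma$ is
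countable and that it acts properly and cocompactly on the locally compact space
$\E$. A \emph{$\Gamma$-algebra} is a separable $C^*$-algebra with an action of
$\Gamma$, and homomorphisms of $\Gamma$-algebras are equivariant $*$-homomorphisms.
We abbreviate
\[ P=C_0(\E),\qquad F(B)=KK_0^{\Gamma}(P,B),\qquad A_B=B\rtimes_r\Gamma, \]
and we let $\Gamma$ act trivially on $A_B$.

\subsection{Equivariant Kasparov Theory}

Besides the Kasparov product and descent~\cite{kasparov}, we use three standard
facts.

\begin{enumerate}
\item[(K1)] An extension of $\Gamma$-algebras with an equivariant completely
positive contractive section induces six-term exact sequences in
$KK^\Gamma$; see~\cite{bs} or~\cite[Section 2]{mn}.
\item[(K2)] For $G\in\ff$ there are isomorphisms, natural in $B$,
\[ KK_*^{\Gamma}(C_0(\Gamma/G),B)\cong KK_*^G(\C,B)=:K_*^G(B)\cong K_*(B\rtimes G); \]
see~\cite[Section 3]{mn} and~\cite{julg}. In particular, $K_*^G$ has a six-term
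exact sequence for every extension.
\item[(K3)] The functor from $\Gamma$-algebras to $KK^\Gamma$ is homotopy
invariant, stable and split exact. Every functor from $\Gamma$-algebras to an
additive category with these three properties factors uniquely through
it~\cite{thomsen,meyer}.
\end{enumerate}

From (K3) we get a well-known form of Yoneda's lemma (compare~\cite{higson87,thomsen}).

\begin{lem}\label{yoneda}
Let $\tau_B:F(B)\to F(B)$ be group homomorphisms that are natural for
homomorphisms of $\Gamma$-algebras. If $\tau_P(1_P)=1_P$, then every $\tau_B$ is
the identity.
\end{lem}

\begin{proof}
View $B\mapsto\tau_B$ as a functor to the category of arrows of abelian groups. It
is homotopy invariant, stable and split exact because $F$ is, so it factors through
$KK^\Gamma$. By uniqueness in (K3), a $KK^\Gamma$-class acts on the source and on
the target of the arrow by the Kasparov product. Thus $\tau$ commutes with Kasparov
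products, and for $x\in F(B)$ we have
$\tau_B(x)=\tau_B(1_P\otimes_Px)=\tau_P(1_P)\otimes_Px=x$.
\end{proof}

\subsection{The Assembly Map}

Choose a compactly supported continuous function $c:\E\to[0,1]$ with
$\sum_{g\in\Gamma}g(c)^2=1$. Writing $u_s$ for the canonical unitaries of the
crossed product, the finite sum
\[ p=\sum_{s\in\Gamma}c\,s(c)\,u_s \]
is a projection in $A_P$. The assembly map~\cite{bch} is given by
$\mu_B(x)=[p]\otimes_{A_P}j_r(x)$, where $j_r$ is reduced descent. It is natural in
$B$, and
\begin{equation}\label{mu}
\mu_P(1_P)=[p].
\end{equation}
Replacing $B$ by $C_0(\R)\otimes B$ shifts the degree by one, so it is enough to
treat $i=0$.

\subsection{$\ff$-Equivalences and Mapping Cones}

Call a homomorphism of $\Gamma$-algebras an \emph{$\ff$-equivalence} if it induces
an isomorphism on $K_*^G$ for every $G\in\ff$. The next lemma is an easy case of the
going-down principle of~\cite{ceo}.

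\begin{lem}\label{cells}
An $\ff$-equivalence $\phi:B\to B'$ induces an isomorphism $F(B)\to F(B')$.
\end{lem}

\begin{proof}
We show that $\phi$ induces an isomorphism on $KK^\Gamma_*(C_0(N),-)$ for every
invariant subcomplex $N\subseteq\E$, by induction on the number of $\Gamma$-cells.
The empty case is trivial. Let $N'$ be obtained from $N$ by attaching
$\Gamma/G\times\mathbb{D}^k$ along $\alpha:\Gamma/G\times S^{k-1}\to N$. The map
$\alpha$ is proper because the action on $N$ is. Hence the extension
\[ 0\to C_0(\Gamma/G\times\R^k)\to C_0(N')\to C_0(N)\to 0 \]
has a section as in (K1): extend $f\in C_0(N)$ over the new cells by
$(z,rw)\mapsto rf(\alpha(z,w))$ for $r\in[0,1]$ and $w\in S^{k-1}$, or by zero if
$k=0$. By (K2) and Bott periodicity, $\phi$ induces an isomorphism on
$KK_*^\Gamma(C_0(\Gamma/G\times\R^k),-)$. Now apply the Five Lemma.
\end{proof}

The \emph{mapping cone} of a homomorphism $\pi:M\to Q$ is the $\Gamma$-algebra
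\[ \Cone(\pi)=\{(m,h)\in M\oplus C_0([0,1),Q)\mid h(0)=\pi(m)\}. \]
It is an extension of $M$ by the ideal $C_0((0,1),Q)$. A commutative square of
homomorphisms induces a homomorphism of mapping cones.

\begin{lem}\label{cone}
If $\pi$ is surjective, then $\ker\pi\to\Cone(\pi)$, $m\mapsto(m,0)$, is an
$\ff$-equivalence.
\end{lem}

\begin{proof}
It is the inclusion of an ideal, and the quotient $C_0([0,1),Q)$ is equivariantly
contractible.
\end{proof}

\section{Key Facts}

\subsection{$C^*$-algebras and the Boundary}

Hypothesis (b) is used only through the following lemma.

\begin{lem}\label{small}
If $f\in C(X)$ and $Z\subset\E$ is compact and nonempty, then
\[ \sup_{x,x'\in Z}|f(gx)-f(gx')|\to0\quad\text{as } g\to\infty \text{ in }\Gamma. \]
\end{lem}

\begin{proof}
Let $\varepsilon>0$. For each $y\in Y$ choose a neighborhood $U_y$ on which $f$
varies by less than $\varepsilon$, and then an open neighborhood $V_y$ as in (b).
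The complement of $\bigcup_yV_y$ is a compact subset of $\E$, so it meets $gZ$ for
only finitely many $g$. For any other $g$, the set $gZ$ meets some $V_y$ and so
lies in $U_y$.
\end{proof}

Let $B$ be a $\Gamma$-algebra. Give the Hilbert $B$-module
$\HH_B=\ell^2(\Gamma)\otimes B$ the diagonal action, with $\Gamma$ acting on
$\ell^2(\Gamma)$ by left translation. Let $\KO_B=\KO(\ell^2(\Gamma))\otimes B$ be
its algebra of compact operators. The Morita equivalence $\HH_B$ defines an
invertible class
\[ \kappa_B\in KK_0^\Gamma(\KO_B,B). \]
This class is natural in $B$, being the exterior product of $\kappa_\C$ and $1_B$.

We write operators on $\HH_B$ as $\Gamma\times\Gamma$ matrices, so that the action
on operators is $\gamma(t)_{g,h}=\gamma(t_{\gamma^{-1}g,\gamma^{-1}h})$. Call $t$
\emph{banded} if its entries lie in $B$ and there is a finite set $S\subset\Gamma$
such that $t_{g,h}=0$ for $g^{-1}h\notin S$. A matrix supported on a single diagonal
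$\{(g,gs)\mid g\in\Gamma\}$ has norm $\sup_g\|t_{g,gs}\|$. Consequently,
\begin{equation}\label{compact}
\text{a banded operator $t$ lies in $\KO_B$ if }\ \sup_h\|t_{g,h}\|\to0
\text{ as }g\to\infty.
\end{equation}

Fix $x_0\in\E$. We represent $A_B$ and $C(X)$ on $\HH_B$ by
\[ (bu_s)_{g,gs}=g(b),\qquad m(f)_{g,g}=f(gx_0), \]
with all other entries zero. The first formula is the regular representation,
reindexed by $g\mapsto g^{-1}$. It identifies $A_B$ with an algebra of
$\Gamma$-invariant operators. The representation $m$ is unital and equivariant.

Let $T_B$ be the closed linear span of $\KO_B$ and the operators $m(f)a$, where
$f\in C(X)$ and $a\in A_B$. Let $\pi_B:T_B\to Q_B=T_B/\KO_B$ be the quotient map.

\begin{lem}\label{psi}
The space $T_B$ is a $\Gamma$-algebra containing $A_B$, and there is a homomorphism
of $\Gamma$-algebras
\[ \psi_B:C(Y)\otimes A_B\to Q_B,\qquad \psi_B(f|_Y\otimes a)=\pi_B(m(f)a). \]
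The algebras $T_B$ and $Q_B$ and the maps $\pi_B$ and $\psi_B$ are natural in $B$.
\end{lem}

\begin{proof}
The commutator $[m(f),bu_s]$ has entries $(f(gx_0)-f(gsx_0))\,g(b)$ at the
positions $(g,gs)$ and no others. It is compact by Lemma~\ref{small}
and~\eqref{compact}. So $m(C(X))$ commutes with $A_B$ modulo $\KO_B$. It follows
that $T_B$ is a $\Gamma$-algebra, and that $f\otimes a\mapsto\pi_B(m(f)a)$ defines a
homomorphism on $C(X)\otimes A_B=C(X,A_B)$. If $f\in C_0(\E)$, then $f(gx_0)\to0$ by
properness, so $m(f)bu_s$ is compact. The homomorphism therefore vanishes on
$C_0(\E,A_B)$ and descends to $C(Y,A_B)$.

Given $\phi:B\to B'$, apply $\phi$ to each matrix entry. This is an equivariant
$*$-homomorphism on banded operators. It is contractive, since the norm of an
operator is the supremum of the norms of its finite square submatrices. Its
continuous extension sends $\KO_B$ to $\KO_{B'}$ and $m(f)bu_s$ to $m(f)\phi(b)u_s$.
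This gives the naturality.
\end{proof}

When $B=P$, the algebra $C(X)$ acts in a second way, by multiplying the
coefficients. On the range of $p$ the two actions agree modulo compact operators.

\begin{lem}\label{theta}
There is a homomorphism of $\Gamma$-algebras $\theta:C(X)\to T_P$ such that
\begin{enumerate}
\item[(i)] $\theta(1)=p$;
\item[(ii)] $\pi_P(\theta(f))=\psi_P(f|_Y\otimes p)$ for all $f\in C(X)$;
\item[(iii)] $\theta$ restricts to a homomorphism $\theta_0:P\to\KO_P$, and
$[\theta_0]\otimes_{\KO_P}\kappa_P=1_P$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\sum_gg(c)^2=1$, the map $v:P\to\HH_P$, $v(b)=(g(c)b)_{g\in\Gamma}$, is an
equivariant isometry of Hilbert $P$-modules, with adjoint
$v^*\xi=\sum_gg(c)\xi_g$. Let $C(X)$ act on $P$ by multiplication and set
$\theta(f)=vfv^*$. This is an equivariant $*$-homomorphism, and
\[ \theta(f)_{g,h}=f\cdot g(c)\,h(c). \]
Since $p_{g,gs}=g(c\,s(c))=g(c)\,(gs)(c)$, we obtain (i).

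The operator $\theta(f)-m(f)p$ is banded. Its $(g,h)$ entry is
$(f-f(gx_0))\,g(c)\,h(c)$, which has norm at most
$\sup_{x\in\supp c}|f(gx)-f(gx_0)|$. By Lemma~\ref{small} and~\eqref{compact}, the
operator is compact. Thus $\theta(f)\in T_P$ and (ii) holds.

By (ii), $\theta$ maps $P$ into $\KO_P$. The class
$[\theta_0]\otimes_{\KO_P}\kappa_P$ is represented by the cycle
$(\HH_P,\theta_0,0)$. The isometry $v$ identifies this with the sum of the identity
cycle $(P,\mathrm{id},0)$ and the degenerate cycle $((1-p)\HH_P,0,0)$, which
proves~(iii).
\end{proof}

\subsection{Fixed Sets and Equivariant $K$-theory}

We now turn to hypothesis (a). For a finite group $G$ and a second countable locally
compact Hausdorff $G$-space $U$, let $K_G^*(U)=K_*^G(C_0(U))$ be equivariant
$K$-theory with compact supports. It is a module over the representation ring
$R(G)$. We recall its basic properties from~\cite[\S\S2--3]{segal}.

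The group $K_G^*(U)$ is the direct limit of the groups $K_G^*(U')$ over the
relatively compact invariant open subsets $U'$. It equals $R(G)\otimes K^*(U)$ if
the action is trivial, and $K_G^*(U\times G/L)\cong K_L^*(U)$ for $L\leq G$.
Finally, let $W$ be a finite dimensional unitary representation of $G$, with unit
sphere $S(W)$ and Euler class $\lambda_W=\sum_k(-1)^k[\Lambda^kW]\in R(G)$. The Thom
isomorphism gives the exact Gysin sequence
\begin{equation}\label{gysin}
\dotsb\to K_G^{*-1}(U\times S(W))\to K_G^*(U)\xrightarrow{\lambda_W}K_G^*(U)
\xrightarrow{\mathrm{pr}^*}K_G^*(U\times S(W))\to\dotsb.
\end{equation}

The following proof is the classical localization argument with Euler classes
(compare~\cite[\S4]{segal} and~\cite{tomdieck}). It needs no bound on the dimension
of $U$.

\begin{prop}\label{acyclic}
If $K^*(U^L)=0$ for every subgroup $L\leq G$, then $K_G^*(U)=0$.
\end{prop}

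\begin{proof}
By induction on $|G|$, we may assume that $K_L^*(U)=0$ for all proper subgroups $L$.

First let $W$ be any representation with $W^G=0$. Then $S(W)$ is a finite $G$-CW
complex whose open cells have the form $G/L\times\R^k$ with $L\neq G$. Since
$K_G^*(U\times G/L\times\R^k)\cong K_L^{*+k}(U)=0$, induction over the cells gives
$K_G^*(U\times S(W))=0$. By~\eqref{gysin}, $\lambda_W$ acts injectively on
$K_G^*(U)$.

It remains to show that each $\xi\in K_G^*(U)$ is killed by such a $\lambda_W$. We
have $K_G^*(U^G)=R(G)\otimes K^*(U^G)=0$, so $\xi$ comes from $K_G^*(U-U^G)$. Hence
it comes from $K_G^*(U')$ for some invariant open set $U'$ with compact closure in
$U-U^G$.

Let $W_0$ be the quotient of the permutation representation $\C^G$ by the constant
vectors, so that $W_0^G=0$. Each $f\in C_0(U)$ defines an equivariant map
$U\to W_0$, $z\mapsto[(f(g^{-1}z))_{g\in G}]$, which is nonzero at $z$ exactly when
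$f$ is not constant on the orbit $Gz$. Every $z\notin U^G$ admits such an $f$. By
compactness, finitely many of these maps have no common zero on the closure of $U'$.
After normalizing, they give an equivariant map $U'\to S(W)$ with $W=W_0^n$. Its
graph is a proper section of $\mathrm{pr}:U'\times S(W)\to U'$, so $\mathrm{pr}^*$
is injective. By~\eqref{gysin} for $U'$, the class $\lambda_W$ annihilates
$K_G^*(U')$. Therefore $\lambda_W\xi=0$, and so $\xi=0$.
\end{proof}

\begin{coro}\label{unit}
The inclusion of the constants $\C\to C(X)$ is an $\ff$-equivalence.
\end{coro}

\begin{proof}
Let $G\in\ff$, choose $x\in X^G$, and put $U=X-\{x\}$. For $L\leq G$ the compact
space $X^L$ is contractible, so $K^*(U^L)=\widetilde{K}^*(X^L)=0$. Then $K_G^*(U)=0$
by Proposition~\ref{acyclic}, so evaluation at $x$ is an isomorphism
$K_*^G(C(X))\to K_*^G(\C)$. The inclusion of the constants is a right inverse to
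evaluation.
\end{proof}

\section{The Main Theorem}

We prove the theorem in the following more precise form.

\begin{theorem}
Under the hypotheses of the theorem in the introduction, there are homomorphisms
$\beta_B:K_0(B\rtimes_r\Gamma)\to KK_0^\Gamma(C_0(\E),B)$, natural in $B$, such that
$\beta_B\circ\mu_B=\mathrm{id}$.
\end{theorem}

\subsection{The Left Inverse}

Form the mapping cones
\[ \DD=\Cone(\C\to C(Y)),\qquad \CC=\Cone(C(X)\to C(Y)),\qquad \CC_B=\Cone(\pi_B). \]
(If $Y$ is empty, then $C(Y)=0$ and nothing below changes.) Lemma~\ref{cone}
provides $\ff$-equivalences
\[ \iota:P\to\CC,\qquad \iota_B:\KO_B\to\CC_B. \]
The inclusion $j:\DD\to\CC$ is the identity on the ideal $C_0((0,1),C(Y))$, and it
induces $\C\to C(X)$ on the quotients. By Corollary~\ref{unit} and the Five Lemma,
$j$ is also an $\ff$-equivalence. So by Lemma~\ref{cells} there is a unique class
$\sigma\in F(\DD)$ with
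\begin{equation}\label{sigma}
j_*(\sigma)=\iota_*(1_P).
\end{equation}

Since $\DD$ is the algebra of functions on the open cone over $Y$, the tensor
product $\DD\otimes A_B$ is the mapping cone of $A_B\to C(Y)\otimes A_B$,
$a\mapsto1\otimes a$. We have $\psi_B(1\otimes a)=\pi_B(a)$, so the inclusion
$A_B\subset T_B$ and the map $\psi_B$ induce a homomorphism
\[ \Psi_B:\DD\otimes A_B\to\CC_B,\qquad
(\lambda,h)\otimes a\mapsto\big(\lambda a,\ t\mapsto\psi_B(h(t)\otimes a)\big). \]

The action on $A_B$ is trivial, so each $\eta\in K_0(A_B)$ defines a class in
$KK_0^\Gamma(\C,A_B)$. Taking the exterior product with $\sigma$ gives
$\sigma\times\eta\in F(\DD\otimes A_B)$. Define $\beta_B$ to be the composition
\[ K_0(A_B)\xrightarrow{\ \sigma\times\ }F(\DD\otimes A_B)
\xrightarrow{(\Psi_B)_*}F(\CC_B)
\xrightarrow{(\iota_B)_*^{-1}}F(\KO_B)
\xrightarrow{\otimes\kappa_B}F(B), \]
where $(\iota_B)_*$ is invertible by Lemma~\ref{cells}. All four arrows are group
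homomorphisms and are natural in $B$.

\subsection{The Proof}

The maps $\beta_B\mu_B:F(B)\to F(B)$ are natural in $B$. By Lemma~\ref{yoneda}
and~\eqref{mu}, we only have to show that $\beta_P([p])=1_P$.

Define $e:\DD\to\DD\otimes A_P$ by $e(d)=d\otimes p$, so that
$\sigma\times[p]=e_*(\sigma)$. By Lemma~\ref{theta}(ii), the formula
\[ \Theta(f,h)=\big(\theta(f),\ t\mapsto\psi_P(h(t)\otimes p)\big) \]
defines a homomorphism $\Theta:\CC\to\CC_P$. Consider the diagram of
$\Gamma$-algebras
\[ \xymatrix{
P \ar[r]^{\iota} \ar[d]_{\theta_0} & \CC \ar[d]^{\Theta} & \DD \ar[l]_{j} \ar[d]^{e} \\
\KO_P \ar[r]^{\iota_P} & \CC_P & \DD\otimes A_P. \ar[l]_-{\Psi_P} } \]
The left square commutes by definition, and the right square commutes because
$\theta(1)=p$. Using~\eqref{sigma}, we find
\[ (\Psi_P)_*(\sigma\times[p])=\Theta_*j_*(\sigma)=\Theta_*\iota_*(1_P)
=(\iota_P)_*[\theta_0]. \]
Hence $\beta_P([p])=[\theta_0]\otimes_{\KO_P}\kappa_P=1_P$ by
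Lemma~\ref{theta}(iii), as required. \qed

\end{document}
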